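\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Bound states and embedded spectrum]{Bound states and embedded spectrum
for two-dimensional Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Damanik and Killip, a one-dimensional Schr\"odinger operator has no embedded
singular spectrum if $-\Delta+V$ and $-\Delta-V$ both have finitely many bound states.
We show that this fails in every dimension $d\ge 2$, and we prove a replacement in the plane:
the wave operators exist and are complete, and the singular spectrum is carried by a set of Hausdorff
dimension at most $1/2$. Outside this set, the Agmon-H\"ormander resolvent bound holds.
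For this bound, the dimension $1/2$ is optimal.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about Schr\"odinger operators
\[
H=H_0+V,\qquad H_0=-\Delta,
\]
on $L^2(\R^d)$, mainly for $d=2$. The potential is real valued and bounded. We assume neither decay nor
smoothness, only that there are finitely many bound states for both signs of $V$:
\begin{equation}
\label{fin}
\dim\operatorname{Ran}1_{(-\infty,0)}(H_0\pm V)<\infty .
\end{equation}
One sign would not be enough, since a positive potential never has bound states.

In one dimension, \eqref{fin} determines the type of the essential spectrum. Damanik and Killip \cite{DK}
proved that on the half line the spectrum is purely absolutely continuous on $[0,\infty)$, and
Damanik, Killip, and Simon \cite{DKS} extended this to the whole line. The case of infinitely many
bound states was studied by Damanik and Remling \cite{DR}. In higher dimensions, Safronov \cite{S1,S2}
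showed that the absolutely continuous spectrum is essentially supported by $[0,\infty)$; for this, it is enough that
the negative eigenvalues of $H_0\pm V$ satisfy $\sum |E_n|^{1/2}<\infty$. His proof gives a lower bound on
one spectral density. It gives no information on the singular spectrum or on scattering, and to our knowledge
the following questions have remained open:
\textit{Does \eqref{fin} rule out embedded singular spectrum in dimension two or three? If not, how large can this
spectrum be, and do the absolutely continuous states still scatter?}

We will answer the first question for all $d\ge2$, and we take up the second one in the plane.
Write $R(z)=(H-z)^{-1}$ and $R_0(z)=(H_0-z)^{-1}$. Recall the norms of Agmon and H\"ormander \cite{AH},
\[
\|f\|_B=\sum_{j\ge0}2^{j/2}\|f\|_{L^2(Z_j)},\qquad
\|u\|_{B^*}=\sup_{j\ge 0}2^{-j/2}\|u\|_{L^2(Z_j)},
\]
where $Z_0$ is the unit disk and $Z_j=\{2^{j-1}\le|x|<2^j\}$.

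\begin{Theorem}
\label{T1}
Let $d=2$ and assume \eqref{fin}. There is a Borel set $S\subset(0,\infty)$ of Hausdorff dimension at most $1/2$
so that:\\
(1) For every $E\in(0,\infty)\setminus S$,
\begin{equation}
\label{lap}
\sup_{\epsilon\ne0}\|R(E+i\epsilon)\|_{B\to B^*}<\infty .
\end{equation}
(2) On $(0,\infty)$, the singular part of the spectral measure of $H$ is carried by $S$.\\
(3) The strong limits $\Omega_\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist, and both have the
absolutely continuous subspace of $H$ as their range.
\end{Theorem}

\begin{Theorem}
\label{T2}
(1) For every $d\ge2$, there is a smooth potential $V=O(1/|x|)$ that satisfies \eqref{fin} and for which $1$ is an
eigenvalue of $H$. If $d\ge3$, we can even achieve that $H_0\pm V\ge0$.\\
(2) For $d=2$, there is a smooth potential that satisfies \eqref{fin} and for which \eqref{lap} fails on a set
of positive energies of Hausdorff dimension $1/2$.
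\end{Theorem}

In the plane, $H_0\pm V\ge0$ forces $V=0$ \cite{DKS}, so some bound states must be present in Theorem \ref{T2}(1).
The example is a von Neumann-Wigner potential \cite{vNW} concentrated in a parabolic region, as in the
constructions of Ionescu and Jerison \cite{IJ} and Frank and Simon \cite{FS}.
The new point is a correction that removes the non-oscillating part of the leading term of the potential.

To see where the number $1/2$ comes from, we note that \eqref{fin} leads to a representation
$V=\dv A+Q$ with $A\in L^2(\R^2)$ and $Q\in L^1(\R^2)$. The product of two free waves of energy $k^2$ that cross
at an angle $\theta$ has $L^2$ norm of order $\theta^{-1/2}$. If the waves travel in almost the same direction,
the divergence makes up for this factor. If they travel in almost opposite directions, then the frequencies of the
product lie within $\delta\approx\theta^2$ of the circle $|\xi|=2k$. So $|\widehat A|^2$ should have mass a little
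less than $\delta^{1/2}$ there, and this is true for all $k$ outside a set of dimension $1/2$.

The difficulty lies in iterating this estimate. The potential need not be short range or lie in $L^{3/2}$, so
the perturbation theories of \cite{AH,IS} do not apply. We introduce a norm that measures the flux of a wave
through all Lipschitz curves transversal to it. It is weak enough to be controlled by the free resolvent
and strong enough to give the bilinear estimate with no logarithmic loss. Proofs of bilinear estimates that use conservation
of flux in other ways can be found in \cite{PV,WZ}.

Theorem \ref{T2}(2) is a statement about the resolvent. Whether \eqref{fin} allows singular \textit{continuous}
spectrum in the plane, and whether its dimension can reach $1/2$, is not decided here.

The paper is organized as follows. We construct $A$, $Q$, and $S$ in Sect.\ 2. The two main estimates,
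Lemmas \ref{Lfree} and \ref{Lpot}, are proved in Sect.\ 3 and 4. We deduce parts (1) and (2) of Theorem \ref{T1}
in Sect.\ 5 and part (3) in Sect.\ 6. Theorem \ref{T2} is proved in Sect.\ 7. Until then, $d=2$.

\section{Positive solutions}
We use \eqref{fin} only through the following lemma. The idea of taking logarithmic derivatives of
positive solutions for both signs is from \cite{DK} and, in higher dimensions, \cite{S1,S2}.

\begin{Lemma}
\label{Lrep}
We have $V=\dv A+Q$, where $A\in L^2$ and $Q\in L^1$ are real, bounded, and tend to zero at infinity.
\end{Lemma}
\begin{proof}
For some $r$, both operators $H_0\pm V$ are non-negative on test functions supported in $\{|x|>r\}$.
Otherwise, one of them would be negative on infinitely many test functions with disjoint supports.
By the Allegretto-Piepenbrink theorem (non-negativity on a domain implies the existence of a positive solution there;
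see \cite{Ag}), there are $u_\pm>0$ with $\Delta u_\pm=\pm Vu_\pm$ on $\{|x|>r\}$. Harnack's inequality
and interior elliptic estimates show that $a_\pm=\nabla\ln u_\pm$ are bounded and uniformly continuous on
$\{|x|\ge r+1\}$. They satisfy
\[
\dv a_\pm+|a_\pm|^2=\pm V .
\]
Add these equations and integrate against $\phi^2$, where $\phi\in C_0^\infty(\{|x|>r\})$ is real.
Integration by parts and the Cauchy-Schwarz inequality give
\[
\int(|a_+|^2+|a_-|^2)\phi^2\le8\int|\nabla\phi|^2 .
\]
In the plane, we can take $\phi=1$ on $\{r+1\le|x|\le L\}$ and keep the right-hand side bounded as $L\to\infty$.
So $a_+$ is square integrable on $\{|x|\ge r+1\}$ and, being uniformly continuous, tends to zero.
Let $A=\eta a_+$, with a smooth $\eta$ that vanishes for $|x|\le r+1$ and equals $1$ for $|x|\ge r+2$.
Then $Q=(1-\eta)V+\eta|a_+|^2-\nabla\eta\cdot a_+$ has the stated properties.
\end{proof}

Let $S_0$ be the Borel set of those $k>0$ for which
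\begin{equation}
\label{S0}
\int|\widehat A(\xi)|^2\,\bigl||\xi|-2k\bigr|^{-\alpha}\,d\xi=\infty\qquad\text{for all }\alpha\in(1/2,1).
\end{equation}
Then $\dim S_0\le1/2$. Indeed, if $1/2<\alpha<\alpha'<\dim S_0$, then Frostman's lemma gives a probability
measure $\mu$ on $S_0$ with $\mu(I)\le C|I|^{\alpha'}$ for all intervals $I$. The integrals
$\int|t-2k|^{-\alpha}\,d\mu(k)$ are then bounded in $t$, so the left-hand side of \eqref{S0} is $\mu$-integrable,
which is impossible. We define
\[
S=\{k^2:k\in S_0\}\cup\{\text{positive eigenvalues of }H\}.
\]

Fix a positive $E\notin S$. After a dilation, we may assume that $E=1$, and we do so in Sect.\ 3--5.
Thus $1$ is not an eigenvalue and, for some $\alpha\in(1/2,1)$,
\begin{equation}
\label{w}
\|A\|_w^2\equiv\int|\widehat A|^2w<\infty,\qquad w(\xi)=1+\bigl||\xi|-2\bigr|^{-\alpha}.
\end{equation}
We also fix $\kappa>0$ with $1/2+2\kappa<\alpha$. Constants, including those implicit in $\lesssim$,
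never depend on the parameters $\theta$, $\omega$, $\epsilon$, $L$ that appear below.

\section{Spacelike sets}
Fix smooth functions $\psi,\beta:\R\to[0,1]$, supported in $(-2,2)$ and $(-1,1)$, respectively, with $\psi=1$ on $[-1,1]$ and
$\sum_{j\in\mathbb Z}\beta(t-j)=1$. A \textit{scale} is a number $\theta=2\pi2^{-n}$, $n\ge10$, and $\theta_0$ is the largest scale.
A \textit{sector} is a pair $\tau=(\theta,\omega)$, where $\omega$ is a unit vector whose argument is a multiple
of the scale $\theta$. For a frequency $p\in\R^2$, put
\[
\lambda=|p|^2-1,\quad \rho_\theta=\psi(\lambda/\theta^2),\quad
\beta_\tau=\beta(\angle(\omega,p)/\theta),\quad \chi_\tau=\rho_\theta\beta_\tau .
\]
Here $\angle$ is the signed angle. We write $\chi(D)$ for the Fourier multiplier with symbol $\chi$.
In physical space, we attach to $\tau$ a norm and two convex cones:
\begin{gather*}
|x|_\tau=\bigl|(\theta^2x\cdot\omega,\ \theta\,x\cdot\omega^\perp)\bigr|,\\
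K_\tau=\{x\ne0:|\angle(\omega,x)|<2\theta\},\qquad K^*_\tau=\{x\ne0:|\angle(\omega,x)|<4\theta\}.
\end{gather*}
Call a finite set $\Lambda\subset\R^2$ \textit{$\tau$-spacelike} if $|x-x'|_\tau\ge1$ and $x-x'\notin K_\tau^*$
for all distinct $x,x'\in\Lambda$. For a continuous function $u$, define
\[
[u]_\tau^2=\theta^{-1}\sup\Bigl\{\sum_{x\in\Lambda}|u(x)|^2:\Lambda\text{ is $\tau$-spacelike}\Bigr\}.
\]
This quantity is translation invariant, and $\|u\|_\infty\le\theta^{1/2}[u]_\tau$. Let
$m=\min\{|\lambda|^{1/2},|\lambda|^{(1+\kappa)/2}\}$. For $u$ and $F$ in the Sobolev spaces $H^1$ and $H^{-1}$, respectively, put
\begin{align*}
\|u\|_X&=\max\Bigl\{\|m(D)u\|_2,\ \sup_\theta\theta^\kappa\Bigl(\sum_\omega[\chi_\tau(D)u]_\tau^2\Bigr)^{1/2}\Bigr\},\\
\|F\|_Y&=\sup\{|\langle F,u\rangle|:u\in H^1,\ \|u\|_X\le1\}.
\end{align*}
The main result of this section is a bound on the free resolvent.

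\begin{Lemma}
\label{Lfree}
For all $\epsilon>0$, we have $\|R_0(1\pm i\epsilon)F\|_X\lesssim\|F\|_Y$.
\end{Lemma}

The reason for this is causality. Waves with frequencies in $\tau$ move inside the cone $K_\tau$.
So the field emitted by a spacelike set is almost zero in its past and almost a free wave in its future,
and no point belongs to both regions.

To make this precise, we use coordinates $\zeta$ given by $p=(1+\theta^2\zeta_1)\omega+\theta\zeta_2\omega^\perp$.
On the support of $\chi_\tau$, we have $|\zeta_1|\le2$ and $|\zeta_2|\le 3/2$.

\begin{Lemma}
\label{Lker}
Let $\tau'$ be a sector of scale $\theta'\ge\theta$, let $\chi$ be $\chi_\tau$ or $\chi_\tau\chi_{\tau'}$, and let
$U_s$ be the convolution kernel of $e^{-isH_0}\chi(D)$. If $sx\notin K_\tau$, then for every $N$,
\[
|U_s(x)|\le C_N\theta^3\bigl(1+|x|_\tau+\theta^2|s|\bigr)^{-N}.
\]
\end{Lemma}
\begin{proof}
We have $U_s(x)=(2\pi)^{-2}\theta^3\int e^{i(x\cdot p-s|p|^2)}\chi\,d\zeta$, and each $\zeta$-derivative of $\chi$ is
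bounded uniformly in $\tau,\tau'$. With $y=(\theta^2x\cdot\omega,\theta\,x\cdot\omega^\perp)$, the gradient of the phase is
\[
y-2\theta^2s\,(1+\theta^2\zeta_1,\ \zeta_2).
\]
The vector $(1+\theta^2\zeta_1,\zeta_2)$ lies in a fixed compact subset of the open cone $\{|y_2|<2y_1\}$, and
$sy$ lies outside this cone. So the gradient has size $\gtrsim|y|+\theta^2|s|$. The higher derivatives of the phase are
$O(\theta^2|s|)$, and we integrate by parts.
\end{proof}

A \textit{source} of scale $\theta$ is a function of the form
\[
F=\sum_\omega F_\tau,\qquad F_\tau=\theta^{-1/2}\sum_{x\in\Lambda_\tau}c_{\tau,x}\,\chi_\tau(D)\delta_x,
\]
where $\Lambda_\tau$ is $\tau$-spacelike and $\sum_{\omega,x}|c_{\tau,x}|^2\le1$. By duality in $\ell^2$,
\begin{equation}
\label{dual}
\|u\|_X=\sup_G|\langle u,G\rangle|,
\end{equation}
where $G$ runs over all $m(D)f$ with $\|f\|_2\le1$ and all $\theta^\kappa F$ with $F$ a source of some scale $\theta$.
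We will also use the formulae
\begin{gather}
\label{time}
R_0(1\pm i\epsilon)=\pm i\int_{\pm s>0}e^{is-\epsilon|s|}e^{-isH_0}\,ds,\\
\notag
R_0(1+i\epsilon)-R_0(1-i\epsilon)=i\Pi_\epsilon,\qquad \Pi_\epsilon=\frac{2\epsilon}{(H_0-1)^2+\epsilon^2}\ge0 .
\end{gather}

\begin{Lemma}
\label{Lsource}
Every source satisfies $\langle\Pi_\epsilon F,F\rangle\lesssim1$ and $\int_{|\lambda|\le\epsilon}|\widehat F|^2\lesssim\epsilon$
for all $\epsilon>0$. In particular, $\|F\|_2\lesssim\theta$.
\end{Lemma}
\begin{proof}
With $\chi=\chi_\tau^2$, we have
\[
\langle e^{-isH_0}F_\tau,F_\tau\rangle=\theta^{-1}\sum_{x,x'\in\Lambda_\tau}c_{\tau,x'}\overline{c_{\tau,x}}\,U_s(x-x').
\]
Lemma \ref{Lker} applies to every term and every $s$. Since $\Lambda_\tau$ is $1$-separated in $|\cdot|_\tau$,
Schur's test bounds this expression by $C\theta^2(1+\theta^2|s|)^{-2}\sum_x|c_{\tau,x}|^2$. Integrate over $s$ and sum over $\omega$.
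Each frequency lies in the support of at most two $\widehat F_\tau$, so the first bound follows.
It implies the others.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lfree}]
Let $z=1\pm i\epsilon$. It suffices to show that $|\langle R_0(z)G',G\rangle|\lesssim1$ for all $G,G'$ as in \eqref{dual}.
Indeed, we then have $\|R_0(\bar z)G\|_X\lesssim1$, and thus
$|\langle R_0(z)F,G\rangle|=|\langle F,R_0(\bar z)G\rangle|\lesssim\|F\|_Y$.

If both $G$ and $G'$ are of the form $m(D)f$, we use that $m^2\le|\lambda|$. If just one of them is, we use that for a source $F$,
\[
\int m^2\lambda^{-2}|\widehat F|^2=\int_{|\lambda|\le1}|\lambda|^{\kappa-1}|\widehat F|^2\lesssim1
\]
by Lemma \ref{Lsource}. It remains to prove that
\begin{equation}
\label{FF}
|\langle R_0(z)F',F\rangle|\lesssim\theta^{-\kappa}
\end{equation}
for sources $F,F'$ of scales $\theta\le\theta'$.

Only pairs of sectors with $\chi_\tau\chi_{\tau'}\not\equiv0$ contribute. For these, $|\angle(\omega,\omega')|<2\theta'$,
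so $K_\tau\subset K^*_{\tau'}$, and each $\tau$ is paired with at most four $\tau'$. By the Cauchy-Schwarz inequality in $\tau'$,
we may therefore assume that $F'$ consists of a single term, with spacelike set $\Lambda'$, and that
$K_\tau\subset K^*_{\tau'}$ for all $\tau$ that occur in $F$.

Call a point $x$ \textit{late} if $x-x'\in K^*_{\tau'}$ for some $x'\in\Lambda'$, and \textit{early} otherwise.
If $x$ is late, then $x''-x\notin K^*_{\tau'}$ for all $x''\in\Lambda'$, since otherwise we would get $x''-x'\in K^*_{\tau'}$ by
adding. Split $F=F_e+F_l$ into two sources by separating the early from the late points.
Let $F_*=F_e$ if $s>0$ and $F_*=F_l$ if $s<0$. Then Lemma \ref{Lker} applies to every term in the expansion of
$\langle e^{-isH_0}F',F_*\rangle$. There are $O(1/\theta)$ sectors $\tau$, spacelike sets are $1$-separated in the Euclidean
norm, and $|x|_\tau\ge\theta^2|x|$. So Schur's test gives the crude bound
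\[
|\langle e^{-isH_0}F',F_*\rangle|\le C_N\theta^{-3}(1+\theta^2|s|)^{-N}.
\]
On the other hand, $\widehat F_*$ is supported in $|\lambda|\le2\theta^2$, so the same scalar product is $O(\theta^2)$ by
Lemma \ref{Lsource}. We use the second bound for $|s|\le\theta^{-2-\kappa}$ and the first one, with $N$ large, for the other $s$.
By \eqref{time},
\[
|\langle R_0(1+i\epsilon)F',F_e\rangle|+|\langle R_0(1-i\epsilon)F',F_l\rangle|\lesssim\theta^{-\kappa}.
\]
Since $\Pi_\epsilon\ge0$, Lemma \ref{Lsource} and the Cauchy-Schwarz inequality show that reversing the sign of $\epsilon$ changes
these two terms by $O(1)$ only. This proves \eqref{FF}.
\end{proof}

We record some simple properties of the norms. By \eqref{dual} and Lemma \ref{Lsource}, $\|u\|_X\lesssim\|u\|_{H^1}$.
So $Y=\{F\in H^{-1}:\|F\|_Y<\infty\}$ is a Banach space that is continuously embedded in $H^{-1}$.
Next, write $u=u_0+u_1$ with $u_0=\rho_{\theta_0}(D)u$. Since $u_0$ has bounded frequencies and $m\gtrsim1+|p|$ on the
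support of $1-\rho_{\theta_0}$,
\begin{equation}
\label{X1}
\|u_0\|_\infty+\|\nabla u_0\|_\infty+\|u_1\|_{H^1}\lesssim\|u\|_X .
\end{equation}
Finite arithmetic progressions with step $\theta^{-1}\omega^\perp$ are $\tau$-spacelike. Hence the integral of $|v|^2$ over
any line perpendicular to $\omega$ is at most $[v]_\tau^2$. If we apply this to the finitely many pieces $\chi_\tau(D)u$ of $u_0$,
we find that for every disk $Z$ of radius $L\ge1$,
\begin{equation}
\label{X2}
\|u\|_{L^2(Z)}\lesssim L^{1/2}\|u\|_X,\qquad \|1_ZF\|_Y\lesssim L^{1/2}\|F\|_{L^2(Z)} .
\end{equation}

\section{Chains and antichains}
We now show that the potential maps $X$ to $Y$.

\begin{Lemma}
\label{Lpot}
For arbitrary $A,Q$ and all $u,v\in H^1$,
\[
\Bigl|\int\bigl(Qu\bar v-A\cdot\nabla(u\bar v)\bigr)\Bigr|\lesssim
\bigl(\|A\|_w+\|A\|_\infty+\|Q\|_1+\|Q\|_\infty\bigr)\|u\|_X\|v\|_X .
\]
\end{Lemma}

The main step is a bilinear estimate for two transversal sectors. It involves no Fourier analysis and is a weighted form of
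Mirsky's theorem on partially ordered sets \cite{M}. Chains and antichains for the order defined by a cone
were used for a different purpose in \cite{ACP}.

\begin{Lemma}
\label{Lchain}
Let $\tau,\tau'$ have the same scale $\theta$, and suppose that $8\theta\le|\sin\angle(\omega,\omega')|\le3\theta/\theta_0$.
Then $\|uv\|_2\lesssim\theta^{-1/2}[u]_\tau[v]_{\tau'}$ for all continuous $u,v$.
\end{Lemma}
\begin{proof}
The upper bound on the angle makes the norms $|\cdot|_\tau$ and $|\cdot|_{\tau'}$ comparable. So for a large fixed $C$, the lattice
$C(\theta^{-2}\mathbb Z\omega+\theta^{-1}\mathbb Z\omega^\perp)$ is $1$-separated in both. Its cells have area $C^2\theta^{-3}$.
It therefore suffices to show that
\begin{equation}
\label{mirsky}
\sum_{x\in\Gamma}|u(x)|^2|v(x)|^2\le\theta^2[u]_\tau^2[v]_{\tau'}^2
\end{equation}
for every finite subset $\Gamma$ of a translate of this lattice.

Order $\Gamma$ by declaring that $x\prec x'$ if $x'-x\in K_\tau^*$. Antichains are $\tau$-spacelike by definition.
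Chains are $\tau'$-spacelike, because the lower bound on the angle makes $\pm K^*_\tau$ disjoint from $K^*_{\tau'}$.
Let $T(x)$ be the maximum of $\sum|v|^2$ over all chains with largest element $x$, and let
\[
I_x=\bigl(T(x)-|v(x)|^2,\ T(x)\bigr]\subset\bigl(0,\ \theta[v]_{\tau'}^2\bigr].
\]
If $x\prec x'$, then $T(x')\ge T(x)+|v(x')|^2$, so $I_x\cap I_{x'}=\emptyset$. Thus for each $t$, the set $\{x:t\in I_x\}$ is an
antichain, and the sum of $|u|^2$ over it is at most $\theta[u]_\tau^2$. Integration over $t$ gives \eqref{mirsky}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lpot}]
Split $u$ and $v$ as in \eqref{X1}. By H\"older's inequality, \eqref{X1} takes care of all terms except
$\int A\cdot\nabla(u_0\bar v_0)$. To this one we apply a Whitney decomposition, in the manner of \cite{TVV}. Write
\[
P[\Phi](x)=(2\pi)^{-2}\iint e^{ix\cdot(p-q)}\Phi(p,q)\widehat u(p)\overline{\widehat v(q)}\,dp\,dq
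\]
(the Fourier transform is unitary), and let
\[
\sigma_\theta(p,q)=\psi\Bigl(\frac{\theta_0}{\theta}\sin\angle(p,q)\Bigr),\qquad
\Phi_\theta=\sigma_\theta(p,q)\rho_\theta(p)\rho_\theta(q).
\]
Since $\sigma_{\theta_0}=1$, we have $P[\Phi_{\theta_0}]=u_0\bar v_0$. By Young's inequality, $P[\Phi_\theta]\to0$ in $H^1$ as
$\theta\to0$. So $u_0\bar v_0=\sum_\theta P_\theta$, where $P_\theta=P[\Phi_\theta-\Phi_{\theta/2}]$. We claim that
\begin{equation}
\label{Ptheta}
\|P_\theta\|_2\lesssim\theta^{-1/2-2\kappa}\|u\|_X\|v\|_X .
\end{equation}

Put $\widetilde\rho_\theta=\rho_\theta-\rho_{\theta/2}$. Since $\rho_{\theta/2}=\rho_{\theta/2}\rho_\theta$,
\begin{multline*}
\Phi_\theta-\Phi_{\theta/2}=\{\sigma_\theta-\sigma_{\theta/2}\}\rho_\theta(p)\rho_\theta(q)
+\{\sigma_{\theta/2}\}\widetilde\rho_\theta(p)\rho_\theta(q)\\
+\{\sigma_{\theta/2}\rho_{\theta/2}(p)\}\rho_\theta(p)\widetilde\rho_\theta(q).
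\end{multline*}
Insert $1=\sum_{\omega,\omega'}\beta_\tau(p)\beta_{\tau'}(q)$, with both sectors of scale $\theta$. Only pairs with
$|\sin\angle(\omega,\omega')|\le3\theta/\theta_0$ contribute, so each sector has $O(1)$ partners. In the first term, we also have
$|\sin\angle(\omega,\omega')|\ge\theta/(2\theta_0)-2\theta\ge8\theta$.

In the coordinates $\zeta,\zeta'$ of such a pair, each derivative of a factor in braces is uniformly bounded for
$|\zeta|,|\zeta'|\le4$. After a smooth cutoff, this factor is therefore the Fourier transform of a function with
$L^1$ norm $O(1)$. Consequently, the contribution of $(\tau,\tau')$ to the first term is a superposition, of total mass
$O(1)$, of products of translates of $\chi_\tau(D)u$ and $\overline{\chi_{\tau'}(D)v}$. By Lemma \ref{Lchain}, its $L^2$ norm is
\[
\lesssim\theta^{-1/2}[\chi_\tau(D)u]_\tau[\chi_{\tau'}(D)v]_{\tau'} .
\]
In the same way, the contribution to the second term has norm
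\[
\lesssim\|(\widetilde\rho_\theta\beta_\tau)(D)u\|_2\|\chi_{\tau'}(D)v\|_\infty
\lesssim\theta^{-1/2-\kappa}\|(m\beta_\tau)(D)u\|_2[\chi_{\tau'}(D)v]_{\tau'},
\]
because $m\gtrsim\theta^{1+\kappa}$ on the support of $\widetilde\rho_\theta$. The third term is symmetric to the second.
Now \eqref{Ptheta} follows from the Cauchy-Schwarz inequality in $\omega,\omega'$.

On the supports of $\Phi_\theta$ and $\Phi_{\theta/2}$, the numbers $|p|$, $|q|$, and $|\cos\angle(p,q)|$ are all $1+O(\theta^2)$.
So the frequencies $\xi=p-q$ of $P_\theta$ satisfy $|\xi|\lesssim\theta$ or $\bigl||\xi|-2\bigr|\lesssim\theta^2$.
In both cases, $|\xi|\lesssim\theta^\alpha w(\xi)^{1/2}$. Hence
\[
\Bigl|\int A\cdot\nabla P_\theta\Bigr|\lesssim\theta^{\alpha-1/2-2\kappa}\|A\|_w\|u\|_X\|v\|_X ,
\]
and we can sum over $\theta$.
\end{proof}

We return to the $A,Q$ of Lemma \ref{Lrep}. For $L\ge1$, let $\eta_L(x)=\psi(|x|/L)$ and
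\[
V_L=\dv\bigl((1-\eta_L)A\bigr)+(1-\eta_L)Q=(1-\eta_L)V-\nabla\eta_L\cdot A .
\]
These functions are uniformly bounded, with $V_L=0$ for $|x|\le L$ and $V_L=V$ for $|x|\ge2L$.
Since $\alpha<1$, the averages of $w$ over disks centered at $\xi$ are $\lesssim w(\xi)$. The Fourier transform of $\eta_LA$ is
$\phi_L*\widehat A$, for an approximate identity $\phi_L$ obtained by scaling a Schwartz function. So $|\phi_L|*w\lesssim w$, and
the Cauchy-Schwarz inequality shows that these convolutions are uniformly bounded on $L^2(w\,d\xi)$.
They converge to the identity on test functions, hence strongly. Thus $\|(1-\eta_L)A\|_w\to0$, and Lemma \ref{Lpot} gives
\begin{equation}
\label{tail}
\|V_Lu\|_Y\le\nu(L)\|u\|_X,\qquad \nu(L)\to0\quad(L\to\infty).
\end{equation}

\section{Limiting absorption}
We can now follow the classical scheme of \cite{AH}. Let $Y_0$ be the closure in $Y$ of the compactly supported $L^2$ functions.
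Since $V-V_L$ is bounded and has compact support, \eqref{X2} and \eqref{tail} have the following consequence:
\begin{itemize}
\item[($*$)] If $u_n\in H^1$, $\sup\|u_n\|_X<\infty$, and $u_n\to u$ in $L^2_{\rm loc}$, then $Vu_n\to Vu$ and $V_Lu_n\to V_Lu$ in $Y_0$.
\end{itemize}
By \eqref{X1} and Rellich's theorem, every sequence that is bounded in $\|\cdot\|_X$ has a subsequence that converges in $L^2_{\rm loc}$.

For compactly supported $F\in L^2$, the limits $R^\pm F=\lim_{\epsilon\to0+}R_0(1\pm i\epsilon)F$ exist in $L^2_{\rm loc}$.
By Lemma \ref{Lfree} and \eqref{X2}, they exist for all $F\in Y_0$, and we may even let $F$ vary with $\epsilon$, as long as it converges in $Y_0$.
For disks $Z$ of radius $L\ge1$, we obtain
\begin{equation}
\label{Rpm}
\|R^\pm F\|_{L^2(Z)}\lesssim L^{1/2}\|F\|_Y,\qquad\|V_LR^\pm F\|_Y\lesssim\nu(L)\|F\|_Y .
\end{equation}

\begin{Lemma}
\label{Linj}
If $F\in Y_0$ and $F+VR^+F=0$, then $F=0$.
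\end{Lemma}
\begin{proof}
The function $u=R^+F\in H^2_{\rm loc}$ solves $-\Delta u+Vu=u$, and $F=-Vu$. Since $1$ is not an eigenvalue, it suffices to show that
$u\in L^2$. Constants may depend on $F$ in this proof.

Let $u_\epsilon=R_0(1+i\epsilon)F$. Since $V$ is real, ($*$) gives
\[
\langle\Pi_\epsilon F,F\rangle=2\im\langle u_\epsilon,F+Vu_\epsilon\rangle\to0 .
\]
By the Cauchy-Schwarz inequality, $\langle\Pi_\epsilon F,\phi\rangle\to0$ for test functions $\phi$. So $u=R^-F$ also.

Put $n(L)=\|V_Lu\|_Y$. We first show that
\begin{equation}
\label{ann}
\|u\|_{L^2(10L\le|x|\le400L)}\lesssim L^{1/2}\bigl(n(L)+L^{-1}\bigr).
\end{equation}
For either sign, $u=R^\pm G-R^\pm V_Lu$, where $G=(V_L-V)u$ is supported in $|y|\le2L$ and $\|G\|_1\lesssim L^{3/2}$.
Let $\tau$ have scale $\theta_0$, and let $|x|\ge10L$. Choose the sign so that $\pm x\cdot\omega\le0$. Then
$\pm(x-y)\notin K_\tau$ for all $|y|\le2L$, so $\chi_\tau(D)R^\pm G(x)=O(L^{-N})$ for all $N$, by \eqref{time} and Lemma \ref{Lker}.
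The same bound holds for $(1-\rho_{\theta_0})(D)R^+G(x)$, because $(1-\rho_{\theta_0})/\lambda$ is a smooth symbol of order $-2$.
Therefore, for $|x|\ge10L$,
\[
|u|\le C_NL^{-N}+|(1-\rho_{\theta_0})(D)R^+V_Lu|+\sum_{\omega,\pm}|\chi_\tau(D)R^\pm V_Lu| .
\]
These finitely many multipliers are convolutions with finite measures, so they preserve the first bound of \eqref{Rpm},
which holds for disks with any center. This gives \eqref{ann}.

Now let $\eta=\eta_{20L}$ and $F'=F-(H_0-1)(\eta u)\in Y_0$. Since $\eta u$ has compact support, $R^+F'=(1-\eta)u$, and thus
\[
F'=[\Delta,\eta]u-V_LR^+F' .
\]
For large $L$, the last term has $Y$ norm at most $\|F'\|_Y/2$, by \eqref{Rpm}. The commutator is supported in $20L\le|x|\le40L$ and has
coefficients of size $O(1/L)$. We estimate $\nabla u$ there by Caccioppoli's inequality and then use \eqref{X2} and \eqref{ann}.
The result is that $\|F'\|_Y\lesssim n(L)+L^{-1}$. Since $V_{40L}u=V_{40L}R^+F'$,
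\[
n(40L)\lesssim\nu(40L)\bigl(n(L)+L^{-1}\bigr).
\]
As $\nu\to0$, it follows that $Ln(L)$ is bounded along the sequence $L=40^j$. So the left-hand side of \eqref{ann} is
$O(L^{-1/2})$ for these $L$, and $u\in L^2$.
\end{proof}

For $g\in Y_0$ and $z=1+i\epsilon$, let $g_\epsilon=g-VR(z)g\in Y_0$. The resolvent identity says that
\begin{equation}
\label{resid}
R(z)g=R_0(z)g_\epsilon,\qquad(1+VR_0(z))g_\epsilon=g .
\end{equation}

\begin{Lemma}
\label{Llap}
For small $\epsilon>0$, we have $\|g_\epsilon\|_Y\lesssim\|g\|_Y$. The operator $1+VR^+$ has a bounded inverse $T$ on $Y_0$, and
$g_\epsilon\to Tg$ in $Y_0$.
\end{Lemma}
\begin{proof}
Suppose that $\epsilon_n\to0$, that $F_n$ is bounded in $Y_0$, and that $(1+VR_0(1+i\epsilon_n))F_n\to g$. By Lemma \ref{Lfree} and ($*$),
$VR_0(1+i\epsilon_n)F_n$ converges along a subsequence. Hence so does $F_n$, and its limit $F$ solves $(1+VR^+)F=g$.

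If the first claim were false, we could apply this with $\|F_n\|_Y=1$ and $g=0$, and we would contradict Lemma \ref{Linj}.
So we can also apply it with $F_n=g_{\epsilon_n}$. The limit $F$ is unique by Lemma \ref{Linj}, and the other claims follow.
\end{proof}

By \eqref{X2}, $B$ is continuously embedded in $Y_0$, and $\|u\|_{B^*}\lesssim\|u\|_X$. So \eqref{resid} and Lemmas \ref{Lfree} and \ref{Llap}
give \eqref{lap} for small $\epsilon>0$. Larger values of $\epsilon$ are covered by the bound $1/\epsilon$ on $L^2$, and negative ones by
complex conjugation. This proves Theorem \ref{T1}(1).

The singular part of the spectral measure of a vector $g$ is carried by the set of $E$ for which
$\im\langle R(E+i\epsilon)g,g\rangle\to\infty$. If $g\in B$, then all such $E>0$ lie in $S$. Since $B$ is dense in $L^2$, we obtain Theorem \ref{T1}(2).

\section{Stationary scattering theory}
Our bounds are not locally uniform in the energy. We therefore use the stationary method, which needs only almost every energy
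(compare \cite[Chapter 5]{Y}), and then remove the time average by a Tauberian argument.

Let $(\gamma_Ef)(\omega)=2^{-1/2}\widehat f(E^{1/2}\omega)$. The map $f\mapsto(\gamma_Ef)_{E>0}$ is unitary onto
$L^2((0,\infty);L^2(\mathbb S^1))$ and diagonalizes $H_0$. Fix a positive $E\notin S$ and put $z=E+i\epsilon$. Undoing the dilation, we obtain from
Sect.\ 5 a space $Y_0(E)$ and an isomorphism $T_E$ of this space. For test functions $F,F'$,
\begin{equation}
\label{trace}
\frac\epsilon\pi\langle R_0(z)F,R_0(z)F'\rangle\to\langle\gamma_EF,\gamma_EF'\rangle\qquad(\epsilon\to0+).
\end{equation}
The left-hand side equals $(2\pi i)^{-1}\langle(R_0(z)-R_0(\bar z))F,F'\rangle$, so it is uniformly bounded as a form on $Y_0(E)$.
Hence $\gamma_E$ extends continuously to $Y_0(E)$, and \eqref{trace} holds there too. By Lemma \ref{Llap}, for $f,g\in C_0^\infty$,
\begin{equation}
\label{limits}
\frac\epsilon\pi\langle R_0(z)f,R(z)g\rangle\to\langle\gamma_Ef,\gamma_ET_Eg\rangle,\qquad
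\frac\epsilon\pi\|R(z)g\|^2\to\|\gamma_ET_Eg\|^2 .
\end{equation}
The first limit shows that $E\mapsto\gamma_ET_Eg$ is measurable. The second one is, almost everywhere, the density of the absolutely continuous part of
the spectral measure of $g$. So there is a vector $Ug\in L^2(\R^2)$ with $\gamma_EUg=\gamma_ET_Eg$ for almost all $E$, and
$\|Ug\|=\|P_{ac}g\|$, where $P_{ac}$ projects onto the absolutely continuous subspace of $H$.

Let $\phi(t)=\langle e^{itH}e^{-itH_0}f,g\rangle$. By Plancherel's theorem,
\[
2\epsilon\int_0^\infty e^{-2\epsilon t}\phi(t)\,dt=\frac\epsilon\pi\int_\R\langle R_0(z)f,R(z)g\rangle\,dE .
\]
On any Borel set $I$, the $L^1$ norm of the integrand on the right, including the factor $\epsilon/\pi$, is at most
\[
\|g\|\Bigl(\int_I\frac\epsilon\pi\|R_0(z)f\|^2\,dE\Bigr)^{1/2}.
\]
The function under this last integral is the Poisson integral of the spectral density of $f$, so it converges in $L^1(\R)$, to a limit
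that vanishes for $E<0$. Vitali's theorem and \eqref{limits} now show that $\phi$ has the Abel limit $\langle f,Ug\rangle$.

Next, $\phi'(t)=i\langle Ve^{-itH_0}f,e^{-itH}g\rangle$. The function $e^{-itH_0}f$ and its gradient are $O(1/t)$ in $L^\infty$,
while $e^{-itH}g$ stays bounded in $H^1$. Since $A,Q\in L^2$, an integration by parts gives $\phi'(t)=O(1/t)$.
Under this condition, Littlewood's Tauberian theorem \cite[Chapter I]{K} says that an Abel limit is an ordinary limit.
Thus $e^{itH}e^{-itH_0}$ has a weak limit $\Omega$ as $t\to\infty$, and $\Omega^*g=Ug$. In particular, $\Omega\Omega^*=P_{ac}$, so $\Omega$ is a
partial isometry with the right range.

Suppose that $\Omega f=0$ for some $f\in L^2$. Since $\Omega$ intertwines $H_0$ and $H$, also $\Omega1_I(H_0)f=0$ for all Borel sets $I$.
So for each test function $g$, we have $\langle\gamma_Ef,\gamma_ET_Eg\rangle=0$ for almost all $E$. Take a countable set of test functions that
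contains a dense subset of $L^2(|x|<n)$ for each $n$. It is dense in every $Y_0(E)$. Since $T_E$ is an isomorphism and $\gamma_E$ has dense range,
we get $\gamma_Ef=0$ for almost all $E$, that is, $f=0$.

So $\Omega$ is an isometry, and this turns weak into strong convergence. The limit $t\to-\infty$ follows by complex conjugation.
This finishes the proof of Theorem \ref{T1}. \hfill$\square$

\section{Resonators}
We turn to Theorem \ref{T2}. If $V=\dv A+Q$ with bounded $V,A,Q$, then an integration by parts shows that
\begin{equation}
\label{lower}
H_0\pm V\ge\tfrac12H_0-2W,\qquad W=|A|^2+|Q| .
\end{equation}
In the plane, we can afford $W\approx|x|^{-2}$ if this happens only in a logarithmically small set of directions.

\begin{Lemma}
\label{Lfin}
If $d=2$ and $\int_0^{2\pi}W(re^{i\varphi})\,d\varphi=o(r^{-2}\ln^{-2}r)$ as $r\to\infty$, then \eqref{fin} holds.
\end{Lemma}
\begin{proof}
On each circle, $\sup_\varphi|u|^2\lesssim\int(|u|^2+|\partial_\varphi u|^2)\,d\varphi$. So as $r\to\infty$,
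\[
\int_{|x|>r}W|u|^2\le o(1)\int_{|x|>3}\Bigl(|\nabla u|^2+\frac{|u|^2}{|x|^2\ln^2|x|}\Bigr).
\]
By the two-dimensional Hardy inequality, the last integral is $\lesssim\|\nabla u\|_2^2+\int_{|x|<3}|u|^2$. For large $r$, \eqref{lower}
thus gives $H_0\pm V\ge\frac14H_0-C1_{\{|x|\le r\}}$, and this operator has finitely many negative eigenvalues.
\end{proof}

Now let $d\ge2$, write $x=(x_1,x')$, and let $\nabla'$, $\Delta'$ act on $x'$. For a parameter $\ell\ge1$, define
\begin{gather*}
h=(\ell^2+x_1^2+|x'|^4)^{1/2},\qquad b=-d\ln h,\qquad q=-\tfrac12\bigl(\Delta'b+|\nabla'b|^2\bigr),\\
\phi=b-\tfrac12(\partial_1b)\sin2x_1+q\sin^2x_1,\qquad u=e^\phi\sin x_1 .
\end{gather*}
This is a variant of the ansatz in \cite{FS}; the term with $q$ is the correction mentioned in the introduction.
By homogeneity, $\partial_1^j(\nabla')^kb=O(h^{-j-k/2})$ if $j+k\ge1$. This and all further estimates are uniform in $\ell$.
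In particular, $e^\phi$ is comparable to $h^{-d}$, so $u\in L^2$. We have $-\Delta u+Vu=u$ with
\[
V=\Delta\phi+|\nabla\phi|^2+2(\partial_1\phi)\cot x_1 .
\]
This function is smooth because
\[
\partial_1\phi=(2\partial_1b+\partial_1q)\sin^2x_1+(q-\tfrac12\partial_1^2b)\sin2x_1 .
\]
Up to errors of order $h^{-2}$,
\begin{align*}
\partial_1^2\phi&=2(\partial_1b)\sin2x_1+2q\cos2x_1,\\
\Delta'\phi+|\nabla\phi|^2&=-2q,\\
2(\partial_1\phi)\cot x_1&=2(\partial_1b)\sin2x_1+2q\cos2x_1+2q .
\end{align*}
The non-oscillating terms cancel. So $V=O(1/h)$, and
\begin{equation}
\label{Va}
V=\partial_1a+O(h^{-2}),\qquad a=-2(\partial_1b)\cos2x_1+2q\sin2x_1=O(1/h).
\end{equation}
Hence $1$ is an eigenvalue of $H$, and \eqref{lower} holds with $W\lesssim h^{-2}$. If $d=2$, the integral of $h^{-2}$ over the angle
is $O(r^{-5/2})$, and Lemma \ref{Lfin} applies. If $d\ge3$, then $\int h^{-d}\,dx=C\ell^{(1-d)/2}$, so $\|W\|_{d/2}$ is small for large $\ell$,
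and $H_0\pm V\ge0$ by Sobolev's inequality. This proves Theorem \ref{T2}(1).

For part (2), let $d=2$. We truncate this example and put many copies of it side by side. Let $M\ge2$ and $L=M\ell$, and put
\[
v=\psi(h/L)u,\qquad\widetilde V=\psi(h/(2L))V .
\]
Both functions are supported in the rectangle $|x_1|\le4L$, $|x_2|\le2L^{1/2}$. By \eqref{Va}, $\widetilde V=\dv A+Q$, where
$W\lesssim\ell^{-2}$ is supported in the same rectangle. The function
$(H_0+\widetilde V-1)v=-[\Delta,\psi(h/L)]u$ is $O(L^{-3})$ and lives on a set of area $O(L^{3/2})$. So its norm is $O(L^{-9/4})$.
On the other hand, $\|v\|_2\gtrsim\ell^{-5/4}$, as we see by integrating over $|x_1|\le\ell$, $|x_2|\le\ell^{1/2}$. Therefore
\begin{equation}
\label{quasi}
\|(H_0+\widetilde V-1)v\|_2\lesssim(ML)^{-1}\|v\|_2 .
\end{equation}

For a large integer $n$, take $M=\ln n$ and $L=n^2M^{10}$. For $0\le j\le n$, let $k_j=1+j/n$ and $y_j=(10L,5jL^{1/2})$, and define
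\[
V^{(n)}(x)=\sum_{j=0}^nk_j^2\,\widetilde V\bigl(k_j(x-y_j)\bigr),\qquad v_j(x)=v\bigl(k_j(x-y_j)\bigr).
\]
The $n+1$ rectangles are disjoint and contained in the set $6L\le x_1\le14L$, $|x_2|\le7LM^{-5}$. There we have $W\lesssim M^2L^{-2}$, so
\[
\int_0^{2\pi}W(re^{i\varphi})\,d\varphi\lesssim r^{-2}\ln^{-3}r .
\]
Our potential is $\sum_iV^{(n_i)}$, where $n_1$ is large and $n_{i+1}=n_i^{i+1}$. The summands live in disjoint annuli.
The sum is smooth and bounded, and it satisfies \eqref{fin} by Lemma \ref{Lfin}.

Suppose that $n=n_i$ and $|k-k_j|\le(ML)^{-1}$ for some $j$. Let $z$ have real part $k^2$ and imaginary part $(ML)^{-1}$, and let $f=(H-z)v_j$. By \eqref{quasi},
$\|f\|_2\lesssim(ML)^{-1}\|v_j\|_2$. Both $f$ and $v_j=R(z)f$ are supported in $6L\le|x|\le15L$, so
\[
\|R(z)\|_{B\to B^*}\gtrsim\frac{\|v_j\|_2}{L\|f\|_2}\gtrsim M=\ln n .
\]
Thus \eqref{lap} fails at $E=k^2$ whenever $k\in[1,2]$ and
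\[
\operatorname{dist}(k,n_i^{-1}\mathbb Z)\le n_i^{-2}\ln^{-11}n_i\qquad\text{for infinitely many }i .
\]
For $0<s<1/2$, these $k$ include all points of $[1,2]$ in
\[
\bigcap_{i\ge i_0}\bigl\{k:\operatorname{dist}(k,n_i^{-1}\mathbb Z)\le\tfrac12n_i^{-1/s}\bigr\}.
\]
For large $i_0$, this periodic set has Hausdorff dimension $s$ \cite[Example 4.7]{F}. So the set of positive energies where \eqref{lap} fails has dimension
at least $1/2$, and equality holds by Theorem \ref{T1}. This finishes the proof of Theorem \ref{T2}. \hfill$\square$

\end{document}
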